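\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{On the pattern $x,\ x+y,\ xy$ in finite fields:\\ a short proof of Shkredov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
How large must three subsets of $\Z/p\Z$ be in order to contain $x+y$, $xy$ and $x$, respectively, for some $x,y$? Shkredov showed that it suffices for the product of their sizes to be at least $40p^{5/2}$. We give a short proof that uses only the Cauchy--Schwarz inequality and the fact that two distinct lines share at most one point. It works in every finite field and replaces $40$ by $3$.
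}

\section{Introduction.}

Colour the positive integers with finitely many colours. By Schur's theorem \cite{Schur}, some colour class contains a triple $x,y,x+y$, and Rado \cite{Rado} determined which linear systems always have a solution in one class. Patterns that mix sums and products are much harder. Moreira \cite{Moreira} found a monochromatic triple $x,x+y,xy$. The quadruple $x,y,x+y,xy$ was treated modulo a large prime by Green and Sanders \cite{GS}, and a proof for the integers has recently been announced in \cite{OpenAI}.

Modulo a prime, the triple can be found in any sufficiently large set. This is the main theorem of \cite{Shkredov}.

\begin{theorem}[Shkredov]\label{t:Shkredov}
If $p$ is prime and $A_1,A_2,A_3\subseteq\Z/p\Z$ satisfy $|A_1||A_2||A_3|\ge 40p^{5/2}$, then $x+y\in A_1$, $xy\in A_2$ and $x\in A_3$ for some $x,y\in\Z/p\Z$.
\end{theorem}

We know of two proofs in the literature. The original one finds the mean of a counting function by a Weil-type bound for character sums. It then bounds the second moment by a case analysis of a system of four quadratic equations. Kousek \cite[Theorem 1.18]{Kousek} proved the theorem in all finite fields, with the constant $8$, through a finite version of a double ergodic theorem for the affine group. For the easier problem with no condition on $x$, Cilleruelo \cite{Cilleruelo} gave an elementary proof using Sidon sets.

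We obtain Theorem \ref{t:Shkredov} from the following count, whose proof is self-contained. Throughout, $\F_q$ is a field with $q$ elements and $\F_q^*=\F_q\setminus\{0\}$.

\begin{theorem}\label{t:main}
Let $A_1,A_2\subseteq\F_q$ and $A_3\subseteq\F_q^*$. The number $N$ of pairs $(x,y)\in\F_q^2$ with $x+y\in A_1$, $xy\in A_2$, $x\in A_3$ satisfies
$$
\left(N-\frac{|A_1||A_2||A_3|}{q}\right)^2\le\sqrt{3q}\,|A_1||A_2||A_3|\,.
$$
In particular, $N>0$ whenever $|A_1||A_2||A_3|>\sqrt3\,q^{5/2}$.
\end{theorem}

The first corollary contains Theorem \ref{t:Shkredov}, Kousek's extension of it, and its reformulation in \cite{Shkredov} as an equation in three variables.

\begin{corollary}\label{c:three}
Let $A_1,A_2,A_3\subseteq\F_q$ and $|A_1||A_2||A_3|\ge3q^{5/2}$. Then $x+y\in A_1$, $xy\in A_2$ and $x\in A_3$ for some $x,y\in\F_q^*$. Moreover, the equation $a_1^2+a_1a_2+a_3=0$ has a solution with $a_i\in A_i$.
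\end{corollary}

Bourgain \cite{Bourgain} proved an expansion estimate for the set $A\circ B=\{a^2+ab: a\in A,\ b\in B\}$, and Shkredov deduced from his argument that $A\circ B$ is almost the whole field when $A$ and $B$ are large. This consequence also carries over.

\begin{corollary}\label{c:circ}
For nonempty $A,B\subseteq\F_q$ we have $|A\circ B|>q-\dfrac{3q^{5/2}}{|A||B|}$.
\end{corollary}

The ingredients of our proof are known. Reading a second moment of $x^2+xy$ as a number of point--line incidences is Bourgain's idea \cite{Bourgain}. The closest earlier argument is that of Hegyv\'ari and Hennecart \cite[Sections 3 and 4]{HH}. To bound $|A\circ B|$ from below, they separate out the degenerate lines and apply Vinh's incidence theorem \cite{Vinh} to the others; Theorem \ref{t:Shkredov} can also be reached along that route. Murphy and Petridis \cite{MP} derived Vinh's theorem from a second moment identity, and the first step of our Lemma \ref{l:lines} is a dual form of their computation. The number of coincidences counted in that lemma is the energy of a set of affine maps, as used by Rudnev and Shkredov \cite{RS}.

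The simplification lies in the arrangement. We keep all the lines, degenerate or not, with their multiplicities. The main terms then match exactly, so no incidence theorem and no decomposition of the family is needed, and the proof consists of one variance inequality applied twice. Compared with \cite{Shkredov}, we fix four elements of $A_3$ rather than four elements of $A_1$. The remaining equations are then linear, and the case analysis reduces to a single factorization.

\section{The proof of the main result.}

Let $f$ be a real function on a nonempty finite set $\Omega$, let $T=\sum_\Omega f$, and let $S\subseteq\Omega$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{f:CS}
\left(\sum_S f-\frac{T|S|}{|\Omega|}\right)^2
\le |S|\sum_\Omega\left(f-\frac{T}{|\Omega|}\right)^2
=|S|\left(\sum_\Omega f^2-\frac{T^2}{|\Omega|}\right).
\end{equation}

Put $n=|A_3|$. For $x,z\in A_3$, let $\ell_{x,z}$ be the set of points $(b,c)\in\F_q^2$ with $x+b/x=z+c/z$. This is the line
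$$
c=\frac zx\,b+z(x-z)\,.
$$
Let $R(b,c)$ be the number of pairs $(x,z)\in A_3^2$ for which $(b,c)\in\ell_{x,z}$. Each line has $q$ points, so $\sum_{\F_q^2}R=qn^2$.

\begin{lemma}\label{l:lines}
We have $\sum_{\F_q^2}R^2\le n^4+3qn^2$.
\end{lemma}

\begin{proof}
The left side is the sum of $|\ell_{x,z}\cap\ell_{x',z'}|$ over all $x,z,x',z'\in A_3$. A term equals $q$ if the two lines coincide, and is at most $1$ otherwise. If they coincide, then comparing slopes gives $(x',z')=(\lambda x,\lambda z)$ for some $\lambda$, and comparing constant terms gives
$$
(\lambda^2-1)\,z\,(x-z)=0\,.
$$
So either $(x',z')=\pm(x,z)$, or $x=z$ and $x'=z'$. There are at most $2n^2+n^2$ such quadruples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $r(a)$ be the number of pairs $(x,b)\in A_3\times A_2$ with $x+b/x=a$. The substitution $b=xy$ and the definition of $R$ give
$$
\sum_{A_1}r=N\,,\qquad \sum_{\F_q}r=n|A_2|\,,\qquad \sum_{\F_q}r^2=\sum_{A_2\times A_2}R\,.
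$$
Apply (\ref{f:CS}) first to $r$, with $S=A_1\subseteq\F_q$, and then to $R$, with $S=A_2\times A_2\subseteq\F_q^2$. Together with Lemma \ref{l:lines}, this yields
\begin{align*}
\left(N-\frac{n|A_1||A_2|}{q}\right)^2
&\le|A_1|\left(\sum_{A_2\times A_2}R-\frac{n^2|A_2|^2}{q}\right)\\
&\le|A_1||A_2|\Biggl(\sum_{\F_q^2}R^2-n^4\Biggr)^{1/2}
\le\sqrt{3q}\,n|A_1||A_2|\,.
\end{align*}
If $N=0$, this inequality forces $n|A_1||A_2|\le\sqrt3\,q^{5/2}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:three} and \ref{c:circ}]
Suppose that $|A_1||A_2||A_3|\ge3q^{5/2}$. Since each $|A_i|\le q$, we have $q\ge9$ and $|A_i|\ge3\sqrt q\ge9$. After deleting $0$ from $A_2$ and $A_3$, the product of the sizes is still at least $3(8/9)^2q^{5/2}>\sqrt3\,q^{5/2}$. Theorem \ref{t:main} now gives the required $x,y$, and both are nonzero because $xy\ne0$.

For the equation, apply this to the sets $-A_2,A_3,A_1$ and take $a_1=x$, $a_2=-(x+y)$, $a_3=xy$. Finally, if $C=\F_q\setminus(A\circ B)$, then the equation has no solution in the sets $A,B,-C$. Hence $|A||B||C|<3q^{5/2}$, which is Corollary \ref{c:circ}.
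\end{proof}

\begin{note}
The same proof applies to $x,\ P(x)+y,\ xy$ for any polynomial $P$ of degree $k\ge1$, in any characteristic. Replace $x+b/x$ by $P(x)+b/x$ throughout. Two lines now coincide only if $(x',z')=(\lambda x,\lambda z)$ and
$$
\lambda\bigl(P(\lambda x)-P(\lambda z)\bigr)=P(x)-P(z)\,.
$$
If $x^k\ne z^k$, this equation has degree $k+1$ in $\lambda$. There are at most $kn$ pairs with $x^k=z^k$, and each admits at most $n$ values of $\lambda$, since $\lambda x\in A_3$. So there are at most $(2k+1)n^2$ coincidences, and Theorem \ref{t:main} holds for this pattern with $2k+1$ in place of $3$. For $k$ less than the characteristic, two-set and colouring results on this pattern appear in \cite{Kousek}.
\end{note}

\begin{note}
The error term in Theorem \ref{t:main} has the right order when $q=s^2$. For $A_1=A_2=\F_s$ and $A_3=\F_s^*$ we have $N=s(s-1)$, so the two sides of the inequality are $(s-1)^4$ and $\sqrt3\,s^3(s-1)$.
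\end{note}

We do not know whether the exponent $5/2$ in Corollary \ref{c:three} can be lowered. It cannot go below $2$: there are no solutions when $A_3=\{1\}$, $|A_1|=\lfloor q/2\rfloor$ and $A_2=\F_q\setminus(A_1-1)$.

\begin{thebibliography}{99}

\bibitem{Bourgain}
J. Bourgain, \emph{More on the sum-product phenomenon in prime fields and its applications}, Int. J. Number Theory 1 (2005), 1--32.

\bibitem{Cilleruelo}
J. Cilleruelo, \emph{Combinatorial problems in finite fields and Sidon sets}, Combinatorica 32 (2012), 497--511; arXiv:1003.3576.

\bibitem{GS}
B. Green, T. Sanders, \emph{Monochromatic sums and products}, Discrete Analysis 2016:5.

\bibitem{HH}
N. Hegyv\'ari, F. Hennecart, \emph{Explicit constructions of extractors and expanders}, Acta Arith. 140 (2009), 233--249; arXiv:1206.1146.

\bibitem{Kousek}
I. Kousek, \emph{Revisiting sums and products in countable and finite fields}, arXiv:2407.03304.

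\bibitem{Moreira}
J. Moreira, \emph{Monochromatic sums and products in $\mathbb N$}, Ann. of Math. 185 (2017), 1069--1090.

\bibitem{MP}
B. Murphy, G. Petridis, \emph{A point-line incidence identity in finite fields, and applications}, Mosc. J. Comb. Number Theory 6 (2016), 64--95; arXiv:1601.03981.

\bibitem{OpenAI}
OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, September 2026, github.com/openai/math.

\bibitem{Rado}
R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--480.

\bibitem{RS}
M. Rudnev, I. D. Shkredov, \emph{On growth rate in $SL_2(\mathbf F_p)$, the affine group and sum-product type implications}, arXiv:1812.01671.

\bibitem{Schur}
I. Schur, \emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$}, Jahresber. Deutsch. Math.-Verein. 25 (1916), 114--117.

\bibitem{Shkredov}
I. D. Shkredov, \emph{On monochromatic solutions of some nonlinear equations in $\Z/p\Z$}, Math. Notes 88 (2010), 603--611.

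\bibitem{Vinh}
L. A. Vinh, \emph{The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields}, European J. Combin. 32 (2011), 1177--1181.

\end{thebibliography}

\end{document}
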